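\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\title[Multi-asset American options near maturity]{The exercise region of multi-asset American options near maturity in models with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how the exercise region of an American option on several assets converges near maturity. The payoff is any maximum of finitely many affine functions, which covers basket, spread, max-call and min-put options. In the jump diffusion model we find the exact rate and the limiting shape at every boundary point, corners included. When the jump law has a density, one formula describes all the regimes. Corners are rounded according to a norm defined by a sequential testing problem. We also treat jumps of infinite activity and pure jump models of tempered stable type.
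\end{abstract}

\maketitle

\section*{Introduction}

For the American put on one asset, much is known about the way the critical price $b(t)$ approaches its limit $b(T)$. Write $\theta=T-t$ and $\bar d=r-\delta-\int(e^y-1)^+\nu(dy)$, where $\nu$ is the L\'evy measure. In the jump diffusion model,
\begin{equation}\label{oned}
\frac{b(T)-b(t)}{\sigma b(T)}\sim
\begin{cases}
\sqrt{\theta|\ln\theta|}&\text{if }\bar d>0,\\
\sqrt{2\theta|\ln\theta|}&\text{if }\bar d=0,\\
y\sqrt{\theta}&\text{if }\bar d<0.
\end{cases}
\end{equation}
Without jumps, the first line is due to Barles et al.\ \cite{BBRS} (see also \cite{L}) and the other two to Lamberton and Villeneuve \cite{LV}. Finer expansions can be found in \cite{EKK,CC}. With jumps, the first line is due to Pham \cite{P}. The other two are due to Bouselmi and Lamberton \cite{BL}, who discovered that an atom of $\nu$ can change the constant $y$. For jumps of infinite activity, $b(T)$ was identified in \cite{LM1}. Rates were then obtained by Lamberton and Mikou \cite{LM2} in several cases with $\bar d>0$, and by Figueroa-L\'opez and Gong \cite{FG} when $\sigma>0$ and either $\bar d>0$, or $\bar d<0$ and the jumps have finite variation.

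With several assets the exercise boundary is a surface, and its limit has corners and faces of different kinds. In diffusion models, its shape and its limit were studied by Broadie and Detemple \cite{BD}, Villeneuve \cite{V} and Jiang \cite{J}, and its smoothness before maturity by Laurence and Salsa \cite{LS}. Shahgholian \cite{Sh} and Nystr\"om \cite{N} used blow-up arguments to compare it with parabolic regions near maturity. We know of no analogue of \eqref{oned}, even for a basket put without jumps.

We obtain such an analogue for every convex piecewise affine payoff, in any dimension. Let $I(\theta,x)$ be the largest expected gain per unit of expected time that the holder can obtain by postponing exercise, so that exercise is optimal exactly when $I\le0$. For a nondegenerate jump diffusion whose jump law has a density, Theorem \ref{thm:uniform} states that
\begin{equation}\label{headline}
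I(\theta,x)=H(x)+(1+o(1))\max\Big\{y_0\varsigma\sqrt\theta,\ \NN\big(\Theta(\theta,x)\big)\Big\}+o(\sqrt\theta),
\end{equation}
except within distance $O(\sqrt\theta)$ of the kinks of the payoff, where exercise is never optimal. Here $H$ is the instantaneous gain from waiting, $\varsigma$ is its volatility and $y_0=0.6388\ldots$ The vector $\Theta$ lists the time decays of Bachelier options struck at the neighboring kinks, and $\NN$ is a norm depending only on the angles between these kinks. The following statements make the picture precise and extend it.
\begin{itemize}
\item For any finite $\nu$ and invertible volatility matrix, Theorems \ref{thm:regrate}, \ref{thm:kinkrate} and \ref{thm:limrate} give the rate and the limiting shape at \emph{every} boundary point. The three lines of \eqref{oned} become three types of points, which can coexist on one boundary.
\item Near a kink where $H<0$, Theorem \ref{thm:kinkrate} locates the boundary within $o(\sqrt{\theta/|\ln\theta|})$, and it allows jumps of infinite variation. At a corner, $\NN$ lies strictly between the maximum and the sum of the coordinates. So the boundary is obtained neither by treating the faces separately nor by adding their effects.
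\item Away from the kinks, Theorem \ref{thm:regrate} needs no condition on $\nu$ when a Brownian part is present. It also covers pure jump tempered stable models of index $\alpha\in(1,2)$, where the rate is $\theta^{1/\alpha}$.
\end{itemize}
We do not treat nonconvex payoffs, nor kinks in models whose Gaussian part is degenerate.

The index $I$ is in the spirit of Gittins \cite{G}; see \cite{BF} for its relation to American options. Working with it means bounding every error by a multiple of $\E\tau$, uniformly in the stopping time $\tau$. In return we need neither smooth fit nor regularity of the price. Conditioning on the first jump is a familiar device \cite{Ba,BL}. The problem that defines $\NN$ is related to the tests of power one of \cite{RS,Le}.

The paper has five sections. Section 1 introduces the model and the index, and Section 2 states two estimates for stopped processes. Sections 3, 4 and 5 deal with the three types of boundary points, and \eqref{headline} is proved in Section 5. The estimates of Section 2 are proved in Appendix 1, and the auxiliary stopping problems are studied in Appendix 2.

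\section{Preliminaries}

Products and exponentials of vectors are taken coordinatewise, and $\OO=(0,\infty)^d$. The standard normal density and distribution function are $\varphi$ and $\Phi$. Under the pricing measure the asset prices are
\[
S_t=xe^{X_t},\qquad x\in\OO,\qquad \E e^{X^i_t}=e^{(r-\delta_i)t},
\]
where $r,\delta_1,\dots,\delta_d$ are real constants and $X$ is a L\'evy process in $\R^d$. Its L\'evy measure is $\nu$, so that $\int_{|y|>1}|e^y|\nu(dy)<\infty$. Its Gaussian part is $\sigma B$, with $\sigma$ a $d\times d$ matrix and $B$ a standard Brownian motion.

The payoff is $\psi=\max(\ell_0,\dots,\ell_m)$, where the $\ell_j$ are affine and each of them is the strict maximum somewhere in $\OO$. If $\T_\theta$ is the set of stopping times with values in $[0,\theta]$, the American price is
\[
P(\theta,x)=\sup_{\tau\in\T_\theta}\E\big[e^{-r\tau}\psi(S_\tau)\big].
\]
It is convex in $x$, so the exercise region $\{P=\psi\}$ is the union of the convex sets $\{P(\theta,\cdot)=\ell_j\}$. It suffices to study one of them. Put $\ell=\ell_0$ and
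\[
\EE_\theta=\{x\in\OO:P(\theta,x)=\ell(x)\},\qquad f_k=\ell_k-\ell,\qquad f=\psi-\ell=\max(0,f_1,\dots,f_m).
\]
Then $\EE_\theta$ lies in the cell $\CC=\{x\in\OO:f(x)=0\}$. Boundaries are taken relative to $\OO$.

Let $q(x)=r\ell(x)-\sum_i(r-\delta_i)x_i\partial_i\ell$. For $x\in\CC$, the gain from waiting until $\tau$ is
\[
D(\tau)=\E\big[e^{-r\tau}\psi(S_\tau)\big]-\ell(x)=\E\Big[e^{-r\tau}f(S_\tau)-\int_0^\tau e^{-rt}q(S_t)\,dt\Big].
\]
We define the \emph{index}
\[
I(\theta,x)=\sup_{\tau\in\T_\theta}\frac{D(\tau)}{\E\tau},\qquad\text{so that}\qquad \EE_\theta=\{x\in\CC:I(\theta,x)\le0\}.
\]
Suprema of such ratios are always taken over $\tau$ with $\E\tau>0$. The value of a finite horizon Markovian stopping problem does not depend on the filtration, as long as the driving process is a L\'evy process for it. The same holds for the ratios, since $I\le\gamma$ means $\sup_\tau(D(\tau)-\gamma\E\tau)\le0$. We use this standard fact without further comment.

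The instantaneous gain from waiting is
\[
H(x)=\int f(xe^y)\,\nu(dy)-q(x)\in(-\infty,+\infty].
\]
This function is convex and lower semicontinuous, and it is finite in the interior of $\CC$. We shall see that $\EE_\theta$ converges to $\EE_0=\{x\in\CC:H(x)\le0\}$. We assume throughout that
\begin{equation}\label{slater}
H(\bar x)<0\quad\text{for some $\bar x$ in the interior of }\CC.
\end{equation}
A point $x_0\in\partial\EE_0$ is then of one of three types:
\begin{itemize}
\item the \emph{regular case}: $x_0$ is interior to $\CC$, and $H(x_0)=0$;
\item the \emph{kink case}: $x_0\in\partial\CC$ and $H(x_0)<0$;
\item the \emph{limit case}: $x_0\in\partial\CC$ and $H(x_0)=0$.
\end{itemize}
For the put on one asset, $H(K)=-K\bar d$, and these cases are $\bar d<0$, $\bar d>0$ and $\bar d=0$. When $H(x_0)=0$ and $H$ is finite near $x_0$, we write
\[
G(z)=\lim_{s\downarrow0}H(x_0+sz)/s .
\]
The function $G$ is sublinear, and $G(\bar x-x_0)<0$.

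Let $F_\theta$ be convex sets and $F$ a closed convex set with nonempty interior. We write $F_\theta\to F$ if each interior point of $F$ belongs to $F_\theta$ for small $\theta$, and each point outside $F$ is outside $F_\theta$ for small $\theta$.

\section{Estimates for stopped processes}

From now on $0<\theta<1$. The constants $C,c>0$ may change from line to line. They, and all terms $o(\cdot)$ and $O(\cdot)$, are uniform in $\tau\in\T_\theta$. We compare $X$ with a self-similar process $Z$ of index $\alpha$, under the following assumption.

\medskip
\noindent\textbf{(S)} Either $\alpha=2$ and $Z=\sigma B$; or $1<\alpha<2$, $\sigma=0$, and $Z$ is a centered $\alpha$-stable L\'evy process whose L\'evy measure $\nu_Z$ satisfies $\int_{|y|\le1}|y|^\alpha|\nu-\nu_Z|(dy)<\infty$.
\medskip

The first alternative is available in every model. The second holds for tempered stable models. The two lemmas below are proved in Appendix 1.

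\begin{lemma}\label{lem:wald}
Let $\tau\in\T_\theta$.
\begin{enumerate}
\item[(a)] Let $Y$ be an integrable L\'evy process with Gaussian covariance $\Sigma$ and L\'evy measure $\nu_Y$. For $a>0$ put $h_Y(a)=|\E Y_1|+a^{-1}\operatorname{tr}\Sigma+\int\min(|y|^2/a,|y|)\,\nu_Y(dy)$. Then
\[
\E\big[\tau(|Y_\theta|-a)^+\big]\le4\theta\,h_Y(a)\,\E\tau.
\]
\item[(b)] Let $Y$ be a real L\'evy martingale with $\E e^{\lambda Y_t}=e^{\kappa t}$, where $\lambda>0$ and $\kappa\theta\le C_0$. For $z\ge2/\lambda$,
\[
\E\big[e^{\lambda Y_\tau/2};\,Y_\tau\ge z\big]\le4C_0e^{2C_0}\,\theta^{-1}e^{-\lambda z/2}\,\E\tau.
\]
\item[(c)] For every $\eta>0$,
\[
\E\big[\tau|e^{X_\theta}-1|\big]\le C\sqrt\theta\,\E\tau,\qquad \E\big[\tau(|e^{X_\theta}-1|-\eta)^+\big]\le C_\eta\theta\,\E\tau.
\]
Under \textup{(S)}, one can realize $(X,Z)$ as a L\'evy process in such a way that
\[
\E\big[\tau|e^{X_\theta}-1-Z_\theta|\big]\le o(\theta^{1/\alpha})\,\E\tau.
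\]
\end{enumerate}
\end{lemma}

Let $A\subset\R^d\setminus\{0\}$ be a Borel set with
\[
\Lambda=1+\int_A(1+|e^y|)\,\nu(dy)<\infty.
\]
Denote by $T_A$ the time of the first jump of $X$ in $A$, and by $\tilde X$ the process $X$ with all its jumps in $A$ removed. Put $\tilde S=xe^{\tilde X}$ and
\[
H_A(x)=\int_Af(xe^y)\,\nu(dy)-q(x),\qquad x\in\R^d.
\]
The function $H_A$ is convex and $C\Lambda$-Lipschitz.

\begin{lemma}\label{lem:jump}
For $\tau\in\T_\theta$, let $\hat\tau=\tau$ on $\{\tau<T_A\}$ and $\hat\tau=\theta$ otherwise. Then $\E\tau\le\E\hat\tau\le(1+\theta\Lambda)\E\tau$. Moreover, for $x$ in a bounded subset of $\CC$ and with $C$ independent of $A$,
\begin{align}
D(\tau)&\le\E[\tau H_A(S_\theta)]+(1+C\theta)\,\E f(\tilde S_\tau)+C\theta\Lambda^2\E\tau,\label{up}\\
D(\hat\tau)&\ge\E[\tau H_A(S_\theta)]+(1-C\theta)\,\E[f(\tilde S_\tau);\tau<T_A]-C\theta\Lambda^2\E\tau.\label{low}
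\end{align}
\end{lemma}

Taking $\tau=\theta$ and $A=\{|y|>\eta\}$ in \eqref{low} gives $\liminf_{\theta\to0}I\ge H_A$. Since $I$ is nondecreasing in $\theta$, we may let $\eta\to0$ and conclude that
\begin{equation}\label{IH}
I(\theta,x)\ge H(x)\quad\text{for }x\in\CC.
\end{equation}
In particular $\EE_\theta\subset\EE_0$.

\section{Regular case}

\subsection{An auxiliary optimal stopping problem}
Assume (S), and let $x_0$ be an interior point of $\CC$ with $H(x_0)=0$. Define
\[
v(z)=\sup_{\tau\in\T_1}\frac{\E[\tau\,G(z+x_0Z_1)]}{\E\tau},\qquad z\in\R^d.
\]
This function is convex, and $|v-G|\le C$ by Lemma \ref{lem:wald}(a). As $G$ is homogeneous and takes negative values, the set $\{v<0\}$ is nonempty. It is therefore the interior of $\{v\le0\}$. In the simplest cases the problem has an explicit solution, which is derived in Appendix 2.

\begin{lemma}\label{lem:ymu}
Let $W$ be a real standard Brownian motion, $\mu\ge0$ and $G_\mu(z)=z+\mu z^+$. The function
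\[
y\longmapsto\frac{y-\mu\,\E(W_1-y)^+}{\E[((y+W_1)^+)^3]}
\]
has a unique maximizer $y_\mu>0$. We have $\E[\tau G_\mu(W_1-y)]\le0$ for all $\tau\in\T_1$ if and only if $y\ge y_\mu$. In particular,
\begin{equation}\label{y0}
\sup_{\tau\in\T_\theta}\frac{\E[\tau W_\theta]}{\E\tau}=y_0\sqrt\theta,\qquad\text{where}\quad y_0^3\,\Phi(y_0)=(1-y_0^2)\varphi(y_0).
\end{equation}
\end{lemma}

\subsection{Expansion of the index}

\begin{theorem}\label{thm:regindex}
\textup{(i)} Let $Q$ be a compact subset of the interior of $\CC$, and let $A=\{|y|>\eta\}$ with $\eta$ small. In every exponential L\'evy model, $H_A=H$ near $Q$ and, uniformly on $Q$,
\[
I(\theta,x)=\sup_{\tau\in\T_\theta}\frac{\E[\tau H_A(S_\theta)]}{\E\tau}+O(\theta).
\]
In particular $I\to H$ on $Q$, and $\EE_\theta\to\EE_0$.

\textup{(ii)} Under \textup{(S)}, $\theta^{-1/\alpha}I(\theta,x_0+\theta^{1/\alpha}z)\to v(z)$ locally uniformly in $z$.
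\end{theorem}

\begin{proof}
(i) Choose $\eta\le1$ such that $xe^z\in\CC$ whenever $x\in Q$ and $\max_i|z_i|\le10\eta$. Then $H_A=H$ near $Q$. Write $\tilde X_t=Y_t+bt$, where $Y$ is a L\'evy martingale with jumps bounded by $\eta$. For small $\theta$,
\[
f(\tilde S_\tau)\le C\sum_ie^{|Y^i_\tau|}1_{\{|Y^i_\tau|\ge8\eta\}}.
\]
Apply Lemma \ref{lem:wald}(b) to $\pm Y^i$ with $\lambda=|\ln\theta|/(2\eta)$. This is allowed because $\kappa\le C\lambda^2e^{\lambda\eta}=C\lambda^2\theta^{-1/2}$. We obtain $\E f(\tilde S_\tau)\le C\theta\,\E\tau$.

By Lemma \ref{lem:wald}(c), $\E[\tau H_A(S_\theta)]=(H(x)+O(\sqrt\theta))\E\tau$. The expansion now follows from Lemma \ref{lem:jump}, and so does $I\to H$. By \eqref{slater}, $H<0$ in the interior of $\EE_0$. Together with \eqref{IH}, this gives $\EE_\theta\to\EE_0$.

(ii) Put $s=\theta^{1/\alpha}$ and $x=x_0+sz$, with $z$ bounded. Then
\[
S_\theta=x_0+sz+x_0Z_\theta+\big[sz(e^{X_\theta}-1)+x_0(e^{X_\theta}-1-Z_\theta)\big].
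\]
Since $H_A$ is Lipschitz, Lemma \ref{lem:wald}(c) shows that the bracket changes $\E[\tau H_A(S_\theta)]$ by $o(s)\E\tau$.

The functions $G_s(z')=H_A(x_0+sz')/s$ are bounded by $C|z'|$ and converge to $G$ locally uniformly. Hence, for each fixed $R\ge1$,
\[
|G_s-G|(z+x_0Z_\theta/s)\le o(1)+C(|Z_\theta|/s-R)^+,
\]
with $C$ independent of $R$. We have $h_Z(a)\le Ca^{1-\alpha}$, so Lemma \ref{lem:wald}(a) gives
\[
\E[\tau(|Z_\theta|/s-R)^+]\le CR^{1-\alpha}\E\tau.
\]
Letting $\theta\to0$ and then $R\to\infty$, we find
\[
s^{-1}I(\theta,x)=\sup_{\tau\in\T_\theta}\frac{\E[\tau\,G(z+x_0Z_\theta/s)]}{\E\tau}+o(1).
\]
The supremum equals $v(z)$ by scaling.
\end{proof}

\subsection{Convergence rate of the exercise region}

\begin{theorem}\label{thm:regrate}
Assume \textup{(S)}, and let $x_0$ be an interior point of $\CC$ with $H(x_0)=0$. Then
\[
\theta^{-1/\alpha}(\EE_\theta-x_0)\longrightarrow\{z:v(z)\le0\}.
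\]
If $\alpha=2$ and $H$ is differentiable at $x_0$, the limit is the half-space
\[
\{z:\nabla H(x_0)\cdot z\le-y_0\varsigma\},\qquad\text{where}\quad\varsigma=|\sigma^\top(x_0\nabla H(x_0))|.
\]
\end{theorem}

\begin{proof}
The first claim follows from Theorem \ref{thm:regindex}(ii), since $\{v<0\}$ is the interior of $\{v\le0\}$. If $G$ is linear and $\alpha=2$, then $v(z)=\nabla H(x_0)\cdot z+y_0\varsigma$ by \eqref{y0}.
\end{proof}

\begin{remark}
Suppose that $\nu(dy)\ge c|y|^{-d-\alpha}dy$ near $0$, with $\alpha>1$. Then $H=+\infty$ on $\partial\CC$, so all boundary points are regular. For such tempered stable models Theorem \ref{thm:regrate} describes the whole boundary.
\end{remark}

\begin{remark}
For the put on one asset, $G$ is a multiple of $G_\mu$ with $\mu=\lambda\beta$, in the notation of \cite{BL}. Thus the constant $y_{\lambda,\beta}$, defined there through a stopping problem involving local time, depends only on $\lambda\beta$. It is the maximizer in Lemma \ref{lem:ymu}.
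\end{remark}

\section{Kink case}

In this section $x_0\in\CC$, and we make the following assumption.

\medskip
\noindent\textbf{(J)} The matrix $\sigma$ is invertible, $\int_{|y|\le1}|y|^p\nu(dy)<\infty$ for some $p\in(1,2)$, and $H$ is finite on a neighborhood of $x_0$ in $\CC$.
\medskip

The last two conditions hold whenever the jumps have finite variation. For a basket put, the last one holds as soon as the upward jumps have finite variation.

Let $\KK=\{k\ge 1:f_k(x_0)=0\}$ index the kinks through $x_0$. For $k\in\KK$ and $x\in\CC$, put
\[
u_k=\sigma^\top(x\nabla f_k),\qquad\sigma_k=|u_k|,\qquad a_k=\frac{-f_k(x)}{\sigma_k\sqrt\theta},\qquad\Theta_k=\frac{\sigma_k\,\varphi(a_k)}{2\sqrt\theta},
\]
and let $a=\min_{k\in\KK}a_k$. Thus $a_k$ is the distance to the $k$th kink in standard deviations. The quantity $\Theta_k$ is the derivative in $\theta$ of the Bachelier price $\E(f_k(x)+u_k\cdot B_\theta)^+$.

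Let $n_k$ be the value of $u_k/\sigma_k$ at $x_0$. We have $n_k\ne\pm n_l$ for $k\neq l$. Otherwise $f_k$ and $f_l$ would be proportional, and one of $\ell,\ell_k,\ell_l$ would never be the strict maximum.

\subsection{An auxiliary optimal stopping problem}
For $w\in\R_+^\KK$ define
\begin{equation}\label{defN}
\NN(w)=\sup_\tau\frac{2}{\E\tau}\sum_{k\in\KK}w_k\Big(1-\E\,e^{n_k\cdot B_\tau-\tau/2}\Big),
\end{equation}
where $\tau$ ranges over the stopping times of $B$ with $0<\E\tau<\infty$. By Girsanov's theorem, the $k$th bracket is the probability of never stopping when $B$ is given the drift $n_k$. We are therefore looking for a sequential test that stops quickly when there is no drift and is likely to run forever under the alternatives $n_k$. If $\KK$ is empty we set $\NN=0$ and $a=\infty$. The next two lemmas are proved in Appendix 2.

\begin{lemma}\label{lem:N}
The function $\NN$ is sublinear and nondecreasing on $\R_+^\KK$, and
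\[
\max_kw_k\le\NN(w)\le\sum_kw_k.
\]
Both inequalities are strict if at least two coordinates of $w$ are positive.
\end{lemma}

\begin{lemma}\label{lem:gauss}
Consider any sequence of values of $\theta$, of numbers $a_k\to\infty$, and of vectors $u_k$ converging to positive multiples of the $n_k$. Define $\sigma_k$, $\Theta_k$ and $a$ from these data as above, and let $\pi_k(z)=(u_k\cdot z-\sigma_ka_k\sqrt\theta)^+$. Fix $\eps\in(0,1)$.
\begin{enumerate}
\item[(a)] Eventually, for all $\tau\in\T_\theta$,
\[
\sum_k\E\,\pi_k(B_\tau)\le(1+\eps)\,\NN(\Theta)\,\E[\tau\wedge\eps\theta].
\]
\item[(b)] Along a subsequence, there are stopping times $\tau\in\T_\theta$ of $B$ such that $\E\tau\ge c\theta/a^2$, $\E\tau^2=o(\theta\E\tau)$, and
\[
\E\big[\max_k\pi_k(B_\theta);\,\tau=\theta\big]\ge(1-\eps)\,\NN(\Theta)\,\E\tau.
\]
\end{enumerate}
\end{lemma}

\subsection{Expansion of the index}
Choose a closed cube $U\subset\OO$ centered at $x_0$ such that $H$ is finite on the polytope $\CC\cap U$. With $x^{(j)}$ the vertices of this polytope, put
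\[
g(y)=\min(|y|,1)^p+\sum_jf(x^{(j)}e^y),\qquad\omega(\theta)=\sqrt\theta+\int\min(g,\sqrt\theta)\,d\nu.
\]
Then $\int g\,d\nu<\infty$, and $g(y)\le C|y|$ for $|y|\le1$. By convexity,
\begin{equation}\label{dom}
f(xe^y)\le g(y)\qquad\text{for }x\in\CC\cap U.
\end{equation}
Consequently $H$ is continuous on $\CC\cap U$. Also $\omega(\theta)\to0$, and $\omega(\theta)=O(\sqrt\theta)$ if $\nu$ is finite.

\begin{theorem}\label{thm:kinkindex}
Assume \textup{(J)}, and let $\theta\to0$ and $x\to x_0$ in $\CC$. If $a$ stays bounded, then $I(\theta,x)\to+\infty$. If $a\to\infty$, then
\[
I(\theta,x)=H(x)+(1+o(1))\,\NN(\Theta)+O(\omega(\theta)).
\]
\end{theorem}

Before the proof, we transfer Lemma \ref{lem:gauss} to the process $\tilde S$.

\begin{lemma}\label{lem:transfer}
Assume \textup{(J)}. Take $A=\{g>\sqrt\theta\}$ and $\rho=\omega(\theta)$. If $\nu$ is finite, we may instead take $A=\R^d\setminus\{0\}$ and $\rho=\theta$. Consider a sequence $\theta\to0$, $x\to x_0$ in $\CC$ with $a\to\infty$, and fix $\eps\in(0,1)$.
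\begin{enumerate}
\item[(a)] Eventually, for all $\tau\in\T_\theta$,
\[
\E f(\tilde S_\tau)\le(1+\eps)\,\NN(\Theta)\,\E[\tau\wedge\eps\theta]+C\rho\,\E\tau.
\]
\item[(b)] Along a subsequence, there are $\tau\in\T_\theta$ such that $\E\tau>0$, $\E\tau^2=o(\theta\E\tau)$, and
\[
\E[f(\tilde S_\tau);\tau<T_A]\ge\big((1-\eps)\NN(\Theta)-\theta\big)\E\tau.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\tilde X_t=\sigma B_t+M_t+bt$, where $M$ is the compensated sum of the jumps outside $A$. For the second choice of $A$, we have $M=0$ and $b$ is constant. For the first choice, the jumps of $M$ are bounded by $\theta^{1/(2p)}$, while $|y|\ge c\sqrt\theta$ on $A$. Therefore
\[
|b|\le C+\int_{A\cap\{|y|\le1\}}|y|\,\nu(dy)\le C\theta^{(1-p)/2}.
\]
In both cases $\theta|b|\le C\theta^{1/p}$, because $(3-p)/2\ge1/p$.

Fix $0<\gamma<\frac1{2p}-\frac14$ and put $\eta=\theta^{1/4+\gamma}$. Then $\theta^{1/(2p)}/\eta$ is a positive power of $\theta$. Let $\Omega_0$ be the event that all coordinates of $\sigma B_\tau$ and $M_\tau$ are at most $\eta$ in absolute value. On $\Omega_0$, and for small $\theta$, we have $f_k(\tilde S_\tau)<0$ for $k\notin\KK$, and
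\begin{equation}\label{taylor}
f_k(\tilde S_\tau)=f_k(x)+u_k\cdot B_\tau+(x\nabla f_k)\cdot M_\tau+O(\eta^2)\qquad\text{for }k\in\KK.
\end{equation}

\medskip\noindent\textbf{Proof of (a).}
Apply Lemma \ref{lem:wald}(b) to plus and minus each coordinate of $\sigma B$ and $M$, with $\lambda=\theta^{-1/(2p)}$ and $z=\eta$. Here $\kappa\le C\lambda^2\le C/\theta$. Using the coordinate of largest absolute value to bound $f(\tilde S_\tau)$, we obtain
\[
\E[f(\tilde S_\tau);\Omega_0^c]\le C\theta^{-1}e^{-\lambda\eta/2}\E\tau\le\theta\,\E\tau.
\]

Next fix $k\in\KK$. Hoffman's theorem \cite{H} states that the distance from a point to the nonempty solution set of a fixed finite system of linear inequalities is at most a constant times the largest violation of these inequalities. It provides $x'\in\CC\cap U$ with $f_k(x')=0$ and $|x-x'|\le C|f_k(x)|$. Put $u'=x'\nabla f_k$. On $\Omega_0$,
\[
(x\nabla f_k)\cdot M_\tau\le u'\cdot M_\tau+C\eta|f_k(x)|.
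\]
For $y\notin A$, \eqref{dom} gives
\[
u'\cdot y\le f_k(x'e^y)+C|y|^2\le Cg(y).
\]
Hence the sum $M^+_\tau$ of the positive jumps of $u'\cdot M$ up to $\tau$ satisfies $\E M_\tau^+\le C\E\tau\int_{A^c}g\,d\nu\le C\rho\,\E\tau$.

Let $M^-$ be the compensated sum of the negative jumps of $u'\cdot M$, so that $u'\cdot M\le M^-+M^+$. Since $e^{-t}-1+t\le t^p$ for $t\ge0$, the exponent of $M^-$ satisfies $\kappa\le C\lambda^p$. Lemma \ref{lem:wald}(b) with $\lambda=\theta^{-1/p}$ and $z=\eta^2$ yields $\E(M^-_\tau-\eta^2)^+\le\theta\,\E\tau$.

Put $a_k'=(1-\theta^\gamma)a_k$. For small $\theta$ we have $(1-C\eta)f_k(x)+C\eta^2\le-\sigma_ka_k'\sqrt\theta$. So \eqref{taylor} gives, on $\Omega_0$,
\[
f_k(\tilde S_\tau)^+\le(u_k\cdot B_\tau-\sigma_ka'_k\sqrt\theta)^++(M^-_\tau-\eta^2)^++M^+_\tau.
\]
Let $\Theta'_k$ correspond to $a'_k$. If $a_k\le|\ln\theta|$, then $\Theta'_k\sim\Theta_k$. Otherwise $\Theta_k'\le\theta$. Summing over $k$ and applying Lemma \ref{lem:gauss}(a), with $\eps/2$, proves (a).

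\medskip\noindent\textbf{Proof of (b).}
If $a>|\ln\theta|$, then $\NN(\Theta)\le\theta$ and we take $\tau=\theta^2$. Assume then that $a\le|\ln\theta|$. Apply Lemma \ref{lem:gauss}(b), with $\eps/2$, to $a_k''=a_k+C_1\theta^{2\gamma}$, where $C_1$ is a large constant. As before, $\Theta''_k\ge(1-o(1))\Theta_k-\theta^2$.

The event $\Omega_1=\{T_A>\theta,\ |M_\theta|\le\eta^2\}$ is independent of $B$. We have $\theta\nu(A)\to0$. Also $\E|M_\theta|\le C\theta^{1/p}$, by Lemma \ref{lem:wald}(a) at the level $\theta^{1/p}$. Hence $\PP(\Omega_1)\to1$.

On $\Omega_1\cap\{\tau=\theta,\ |\sigma B_\theta|\le\eta\}$, formula \eqref{taylor} gives $f(\tilde S_\tau)\ge\max_k\pi_k(B_\theta)$, where $\pi_k$ is built from $a_k''$. The event $\{|\sigma B_\theta|>\eta\}$ contributes $O(\theta^3)$ to $\E\max_k\pi_k(B_\theta)$. This is $o(\theta\E\tau)$, since $\E\tau\ge c\theta/|\ln\theta|^2$. The claim follows.
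\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kinkindex}]
Suppose first that $a$ is bounded, and choose $k$ with $a_k=a$. Lemma \ref{lem:wald}(c) with $\tau=\theta$ gives
\[
\E f(S_\theta)\ge\E(f_k(x)+u_k\cdot B_\theta)^+-o(\sqrt\theta)\ge c\sqrt\theta.
\]
Hence $I\ge D(\theta)/\theta\to\infty$.

Now let $a\to\infty$ and take $A=\{g>\sqrt\theta\}$. Then $\Lambda\le C(1+\nu(A))\le C\omega/\sqrt\theta$, so $\theta\Lambda^2\le C\omega$. By \eqref{dom}, $0\le H(x)-H_A(x)\le\omega$. By Lemma \ref{lem:wald}(c),
\[
\E\big[\tau|H_A(S_\theta)-H_A(x)|\big]\le C\Lambda\sqrt\theta\,\E\tau\le C\omega\,\E\tau.
\]
Thus $\E[\tau H_A(S_\theta)]=(H(x)+O(\omega))\E\tau$.

Inequality \eqref{up} and Lemma \ref{lem:transfer}(a) give $I\le H(x)+(1+2\eps)\NN(\Theta)+C\omega$ eventually. For the lower bound we use \eqref{low} and Lemma \ref{lem:transfer}(b), together with $\E\hat\tau/\E\tau=1+O(\sqrt\theta\,\omega)$ and the boundedness of $H(x)$. They give $I\ge H(x)+(1-2\eps)\NN(\Theta)-C\omega$ along a subsequence of any given subsequence. Since $C$ does not depend on $\eps$ or on the subsequence, the theorem follows.
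\end{proof}

\subsection{Convergence rate of the exercise region}

\begin{theorem}\label{thm:kinkrate}
Assume \textup{(J)}, with $x_0\in\partial\CC$ and $H(x_0)<0$.
\begin{enumerate}
\item[(i)] We have
\[
\frac{\EE_\theta-x_0}{\sqrt{\theta|\ln\theta|}}\longrightarrow\{z:\nabla f_k\cdot z\le-\sigma_k(x_0)\text{ for all }k\in\KK\}.
\]
\item[(ii)] Let $\eps>0$. If $x\in\CC$ and $\theta+|x-x_0|$ is small enough, then
\[
\NN(\Theta)\le(1-\eps)|H(x_0)|\ \Rightarrow\ x\in\EE_\theta,\qquad\NN(\Theta)\ge(1+\eps)|H(x_0)|\ \Rightarrow\ x\notin\EE_\theta.
\]
\item[(iii)] If $\KK=\{k\}$, the points $x\in\partial\EE_\theta$ that tend to $x_0$ satisfy
\begin{equation}\label{face}
f_k(x)^2=\sigma_k(x)^2\,\theta\,\Big(\ln\frac{\sigma_k(x_0)^2}{8\pi H(x_0)^2\,\theta}+o(1)\Big).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
For (ii), argue along sequences on which $a$ is bounded or tends to infinity. A bounded $\NN(\Theta)$ forces $a\to\infty$. Both implications then follow from Theorem \ref{thm:kinkindex} and the continuity of $H$ on $\CC\cap U$.

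By (ii), the points of $\partial\EE_\theta$ near $x_0$ are interior to $\CC$, and $\NN(\Theta)\to|H(x_0)|$ along them. When $\KK=\{k\}$ we have $\NN(\Theta)=\Theta_k$, which gives (iii).

For (i), let $x=x_0+z\sqrt{\theta|\ln\theta|}$ and $\zeta_k=-\nabla f_k\cdot z/\sigma_k(x_0)$. If some $\zeta_k\le0$, then $x\notin\CC$ or $a=0$, so $x\notin\EE_\theta$ for small $\theta$. Otherwise $x\in\CC$ and
\begin{equation}\label{expo}
\Theta_k=\theta^{(\zeta_k^2-1)/2+o(1)}.
\end{equation}
Thus $\NN(\Theta)\to0$ if all $\zeta_k>1$, and $\NN(\Theta)\to\infty$ if some $\zeta_k<1$. We conclude by (ii).
\end{proof}

\begin{remark}
Near $\partial\EE_\theta$, an inward displacement of order $\sqrt{\theta/|\ln\theta|}$ divides $\NN(\Theta)$ by a constant greater than one. So (ii) determines the boundary within $o(\sqrt{\theta/|\ln\theta|})$. At that scale a corner has the shape of a level set of $\NN$, in the coordinates $\ln\Theta_k$.
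\end{remark}

\begin{remark}
For the basket put $(K-\sum_i c_ix_i)^+$, formula \eqref{face} applies with $f_k=\sum_i c_ix_i-K$ and
\[
H(x)=\int\Big(\sum_i c_ix_ie^{y_i}-K\Big)^+\nu(dy)-rK+\sum_i\delta_ic_ix_i.
\]
For the call $(\max_ix_i-K)^+$ without jumps, take $\ell=x_1-K$, so that $H=rK-\delta_1x_1$. With $f_k=x_2-x_1$, formula \eqref{face} gives the distance from the exercise region to the diagonal $x_1=x_2$. The norm $\NN$ is needed where three or more assets are tied.
\end{remark}

\section{Limit case}

In this section $\nu$ is finite and $\sigma$ is invertible. Then (J) holds at every point, $H$ is Lipschitz on $\R^d$, and $\omega(\theta)=O(\sqrt\theta)$. We begin with the remaining type of boundary point.

\begin{theorem}\label{thm:limrate}
If $x_0\in\partial\CC$ and $H(x_0)=0$, then
\[
\frac{\EE_\theta-x_0}{\sqrt{\theta|\ln\theta|}}\longrightarrow\{z:G(z)\le0\text{ and }\nabla f_k\cdot z\le-\sqrt2\,\sigma_k(x_0)\text{ for all }k\in\KK\}.
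\]
\end{theorem}

\begin{proof}
Large multiples of $\bar x-x_0$ satisfy all the inequalities strictly. So the interior of the limit set is nonempty and is defined by the strict inequalities.

Take $x$ and $\zeta_k$ as in the previous proof. We may again assume that all $\zeta_k>0$. Now $H(x)=(G(z)+o(1))\sqrt{\theta|\ln\theta|}$. If $G(z)>0$, then $I>0$ for small $\theta$ by \eqref{IH}. In the other cases we use \eqref{expo} and Theorem \ref{thm:kinkindex}. If some $\zeta_k<\sqrt2$, then $\NN(\Theta)\gg\sqrt{\theta|\ln\theta|}$, so $I>0$. If $G(z)<0$ and all $\zeta_k>\sqrt2$, then $\NN(\Theta)=o(\sqrt\theta)$, so $I<0$.
\end{proof}

Near such a point, the mechanisms of Sections 3 and 4 are both at work. The next theorem shows that their effects do not add up: only the larger one counts. Its differentiability assumption holds at every point if $\nu$ has a density, by dominated convergence, and in particular if $\nu=0$.

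\begin{theorem}\label{thm:uniform}
Let $x_0$ be any point of $\CC$ at which $H$ is differentiable, and put $\varsigma=|\sigma^\top(x_0\nabla H(x_0))|$. If $\theta\to0$ and $x\to x_0$ in $\CC$ with $a\to\infty$, then
\[
I(\theta,x)=H(x)+(1+o(1))\max\big\{y_0\varsigma\sqrt\theta,\ \NN(\Theta)\big\}+o(\sqrt\theta).
\]
\end{theorem}

\begin{proof}
Take $A=\R^d\setminus\{0\}$, so that $H_A=H$ and $\Lambda$ is constant. The subgradients of the convex function $H$ at points close to $x_0$ are close to $\nabla H(x_0)$. As $H$ is also Lipschitz, for each $\eps>0$ there is $\eta>0$ such that, for $|x-x_0|\le\eta$ and all $z$,
\[
|H(x+z)-H(x)-\nabla H(x_0)\cdot z|\le\eps|z|+C(|z|-\eta)^+.
\]
Take $z=x(e^{X_\theta}-1)$ and use the three estimates of Lemma \ref{lem:wald}(c). We obtain
\begin{equation}\label{lin}
\E[\tau H(S_\theta)]=H(x)\E\tau+\varsigma\,\E[\tau W_\theta]+o(\sqrt\theta)\E\tau,
\end{equation}
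where $W$ is a real standard Brownian motion with $\varsigma W=\nabla H(x_0)\cdot(x_0\,\sigma B)$.

\medskip\noindent\textbf{Upper bound.}
Split $\tau=\tau_1+\tau_2$, with $\tau_1=\tau\wedge\eps\theta$ and $\tau_2=(\tau-\eps\theta)^+$. Since $\E[\tau_1(W_\theta-W_{\tau_1})]=0$,
\[
\E[\tau W_\theta]=\E[\tau W_{\tau_1}]+\E[\tau_2(W_\theta-W_{\eps\theta})].
\]
The time $\tau_2$ is a stopping time of the filtration $(\F_{\eps\theta+t})_{t\ge0}$. By \eqref{y0}, the last term is at most $y_0\sqrt\theta\,\E\tau_2$.

For the first term we use $|w|\le s+w^4/s^3$ with $s=\eps^{1/4}\sqrt\theta$. The Burkholder--Davis--Gundy inequality gives $\E W_{\tau_1}^4\le C\E\tau_1^2\le C\eps\theta\,\E\tau$. Hence
\[
\E[\tau W_{\tau_1}]\le s\,\E\tau+\theta s^{-3}\E W_{\tau_1}^4\le C\eps^{1/4}\sqrt\theta\,\E\tau.
\]
Combining \eqref{up}, \eqref{lin} and Lemma \ref{lem:transfer}(a) with $\rho=\theta$, we get eventually
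\[
D(\tau)\le H(x)\E\tau+(1+2\eps)\NN(\Theta)\,\E\tau_1+y_0\varsigma\sqrt\theta\,\E\tau_2+C\eps^{1/4}\sqrt\theta\,\E\tau.
\]
As $\E\tau_1+\E\tau_2=\E\tau$ and $\eps$ is arbitrary, the upper bound follows.

\medskip\noindent\textbf{Lower bound.}
We use \eqref{low} and \eqref{lin} with two choices of $\tau$. A nearly optimal time in \eqref{y0} gives $I\ge H(x)+y_0\varsigma\sqrt\theta-o(\sqrt\theta)$. The time provided by Lemma \ref{lem:transfer}(b) satisfies
\[
|\E[\tau W_\theta]|=|\E[\tau W_\tau]|\le(\E\tau^2\,\E\tau)^{1/2}=o(\sqrt\theta)\E\tau.
\]
It gives $I\ge H(x)+(1-2\eps)\NN(\Theta)-o(\sqrt\theta)$ along a subsequence of any given subsequence. This completes the proof.
\end{proof}

\section*{Appendix 1: Proofs of the lemmas of Section 2}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\begin{proof}[Proof of Lemma \ref{lem:wald}]
Let $Y$ be a L\'evy process with generator $\mathcal L$. Let $F\ge0$ be a function to which It\^o's formula applies, with $F(0)=0$ and $\mathcal LF\le\kappa_1+\kappa_2F$, where $\kappa_1,\kappa_2\ge0$. Then $e^{-\kappa_2t}F(Y_t)-\kappa_1t$ is a local supermartingale bounded below on $[0,\theta]$, hence a supermartingale. It follows that
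\begin{equation}\label{dyn1}
\E F(Y_\tau)\le\kappa_1e^{\kappa_2\theta}\E\tau
\end{equation}
and that $\E[F(Y_\theta)\mid\F_\tau]\le e^{\kappa_2\theta}(F(Y_\tau)+\kappa_1\theta)$. Multiplying the latter by $\tau\le\theta$, we obtain
\begin{equation}\label{dyn2}
\E[\tau F(Y_\theta)]\le2\kappa_1\theta e^{2\kappa_2\theta}\E\tau.
\end{equation}

(a) Take $F(z)=\sqrt{a^2+|z|^2}-a\ge(|z|-a)^+$. Its gradient is bounded by $1$ and its Hessian by $1/a$. So $\mathcal LF\le2h_Y(a)$, and \eqref{dyn2} applies.

(b) Take $F(z)=e^{\lambda z}-1-\lambda z$. Then $\mathcal LF=\kappa e^{\lambda z}\le2\kappa+2\kappa F$, and $F(z)\ge e^{\lambda z}/2$ for $\lambda z\ge2$. By \eqref{dyn1},
\[
\E[e^{\lambda Y_\tau};Y_\tau\ge z]\le4\kappa e^{2\kappa\theta}\E\tau,
\]
which implies the claim.

(c) Write $X=X'+X''$, where $X''$ is the compound Poisson process of the jumps with $|y|>1$. Take $Y=(X',X'')$ and
\[
F(z',z'')=\sum_i\Big(e^{z_i'}+e^{-z_i'}-2+e^{z_i'}|e^{z_i''}-1|\Big)\ \ge\ |e^{z'+z''}-1-z'|.
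\]
The generator of $X'$ multiplies $e^{\pm z_i'}$ by constants. The generator of $X''$ contributes at most $C\sum_ie^{z_i'+z_i''}$. Hence $\mathcal LF\le C(1+F)$, and \eqref{dyn2} gives
\[
\E\big[\tau|e^{X_\theta}-1-X'_\theta|\big]\le C\theta\,\E\tau.
\]
Since $h_{X'}(a)\le C(1+1/a)$, the first two estimates follow from (a), with $a=\sqrt\theta$ and $a=\eta$.

If $\alpha=2$, dominated convergence gives $h_{X'-Z}(a)=o(1/a)$ as $a\to0$. If $\alpha<2$, let $\nu'$ be the restriction of $\nu$ to $\{|y|\le1\}$. Take three independent Poisson measures with intensities $\nu'\wedge\nu_Z$, $(\nu'-\nu_Z)^+$ and $(\nu_Z-\nu')^+$. Build $X'$ from the first two, and $Z$ from the first and the third. By (S) and dominated convergence,
\[
h_{X'-Z}(a)\le C+\int\min(|y|^2/a,|y|)\,|\nu'-\nu_Z|(dy)=o(a^{1-\alpha}).
\]
In both cases, (a) with $a=\eps\theta^{1/\alpha}$ gives $\E[\tau|X'_\theta-Z_\theta|]\le(\eps+o(1))\theta^{1/\alpha}\E\tau$. As $\eps$ is arbitrary, this proves the last estimate.
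\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:jump}]
Let $\Omega_A=\{T_A\le\tau\}$. The compensation formula gives $\PP(\Omega_A)=\nu(A)\E[\tau\wedge T_A]$. Since $0\le\hat\tau-\tau\le\theta1_{\Omega_A}$, the bounds on $\E\hat\tau$ follow.

Each $e^{-(r-\delta_i)t}S_t^i$ is a positive martingale. Together with Lemma \ref{lem:wald}(c), this gives
\begin{equation}\label{growth1}
\E\int_0^\tau(1+|S_t|)\,dt\le C\,\E[\tau(1+|S_\theta|)]\le C\,\E\tau.
\end{equation}
Let $\tau'\in\T_\theta$ satisfy $\tau'\ge T_A$ on $\Omega_A$. By compensation and \eqref{growth1},
\begin{equation}\label{growth2}
\E[1+|S_{\tau'}|;\Omega_A]\le C\,\E[1+|S_{T_A}|;\Omega_A]\le C\Lambda\,\E\tau.
\end{equation}

Since $q$ is affine, $\E[q(S_\theta)\mid\F_t]=q(S_t)+O(\theta|S_t|)$. By \eqref{growth1},
\[
\E\int_0^\tau e^{-rt}q(S_t)\,dt=\E[\tau q(S_\theta)]+O(\theta)\E\tau.
\]
By \eqref{growth2}, replacing $\tau$ with $\hat\tau$ on the left changes this quantity by $O(\theta\Lambda)\E\tau$.

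We turn to the terms involving $f$. Outside $\Omega_A$ we have $\hat\tau=\tau$ and $S_\tau=\tilde S_\tau$, which produces the terms in $f(\tilde S_\tau)$. As $f$ is convex and Lipschitz, Jensen's inequality gives $\E[f(S_\theta)\mid\F_\tau]\ge f(S_\tau)-C\theta|S_\tau|$. By \eqref{growth2},
\begin{align*}
\E[e^{-r\tau}f(S_\tau);\Omega_A]&\le\E[f(S_\theta);\Omega_A]+C\theta\Lambda\,\E\tau,\\
\E[e^{-r\hat\tau}f(S_{\hat\tau});\Omega_A]&\ge\E[f(S_\theta);\Omega_A]-C\theta\Lambda\,\E\tau.
\end{align*}
Put $J=H_A+q$ and $\bar f(t,x)=\E f(xe^{X_t})$. By Fubini's theorem and the Markov property,
\[
\int_A\bar f(\theta-t,S_te^y)\,\nu(dy)=\E[J(S_\theta)\mid\F_t].
\]
The strong Markov property at $T_A$ and the compensation formula now give
\[
\E[f(S_\theta);\Omega_A]=\E\int_0^{\tau\wedge T_A}\!\!\int_A\bar f(\theta-t,S_te^y)\,\nu(dy)\,dt=\E[(\tau\wedge T_A)J(S_\theta)].
\]
Finally, $0\le J(x)\le C\Lambda(1+|x|)$. By \eqref{growth2}, replacing $\tau\wedge T_A$ with $\tau$ in the last expression changes it by at most $C\theta\Lambda^2\E\tau$. Collecting the terms proves \eqref{up} and \eqref{low}.
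\end{proof}

\section*{Appendix 2: A study of the auxiliary problems}

\begin{proof}[Proof of Lemma \ref{lem:ymu}]
The argument combines self-similarity, as in \cite{Shepp}, with the maximization of a ratio, as in \cite{BeL}. Denote by $n(y)$ and $k(y)$ the numerator and the denominator in the statement. The function $n$ is concave, nonpositive for $y\le0$ and positive for large $y$, and $n/k\to0$ as $y\to\infty$. So $n/k$ has a positive maximum $\beta$. The nonnegative function $\beta k-n$ is strictly convex, so it vanishes at a single point $y_\mu>0$.

Put $m(t,z)=\E G_\mu(z+W_t)$ and $j(t,z)=\E[((z+W_t)^-)^3]$. Then $m(1,-y)=-n(y)$ and $j(1,-y)=k(y)$. By scaling, $tm+\beta j\ge0$. Equality holds on the curve $z=-y_\mu\sqrt t$, and also when $t=0$ and $z\ge0$. Both $m(1-t,W_t-y)$ and $j(1-t,W_t-y)$ are martingales. Hence, for $\tau\in\T_1$,
\[
\E[\tau G_\mu(W_1-y)]=m(1,-y)-\E[(1-\tau)\,m(1-\tau,W_\tau-y)]\le\beta k(y)-n(y).
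\]
The right side vanishes at $y=y_\mu$. Since $G_\mu$ is increasing, the left side is nonpositive for all $y\ge y_\mu$.

For $y<y_\mu$, let $\tau$ be the first time that $W_t-y=-y_\mu\sqrt{1-t}$, capped at $1$. Then equality holds above, and the right side is positive. Finally, for $\mu=0$ the first order condition $k=yk'$ is the equation in \eqref{y0}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:N}]
Put $W^k_t=e^{n_k\cdot B_t-t/2}$. Since $\E W^k_\tau\le1$, the function $\NN$ is a supremum of linear forms with nonnegative coefficients. By Wald's identity, $1-\E W_\tau^k\le-\E\ln W^k_\tau=\E\tau/2$, which gives the upper bound. Let $\tau_\eps$ be the first time that $W^1=e^{-\eps}$. Then $\E\tau_\eps=2\eps$, so $\NN(w)\ge w_1(1-e^{-\eps})/\eps$. Letting $\eps\to0$ gives the lower bound, after relabeling.

\medskip\noindent\textbf{The lower bound is strict.}
Suppose $w_1=\max_kw_k=1$ and $w_2>0$, and put $\xi=w_2W^2_{\tau_\eps}$. Let $\tau=\tau_\eps$ if $\xi\le1$. Otherwise let $\tau$ be the next time that $w_2W^2=1$, which takes an additional mean time $2\ln\xi$. Then
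\[
\sum_kw_k(1-\E W^k_\tau)-\tfrac12\E\tau\ \ge\ 1-e^{-\eps}-\eps+\E[\xi-1-\ln\xi;\ \xi>1].
\]
The explicit density of $\tau_\eps$ shows that $\PP(1\le\tau_\eps\le2)\ge c\eps$ for $\eps\le1$. On this event, and conditionally on the path of $n_1\cdot B$, the variable $\ln\xi$ is Gaussian with bounded mean and with variance at least $1-(n_1\cdot n_2)^2>0$. So the right side is at least $c\eps-\eps^2/2$, which is positive for small $\eps$. Thus $\NN(w)>1$.

\medskip\noindent\textbf{The upper bound is strict.}
Suppose $\sum_kw_k=1$. Put $V=\sum_kw_kW^k$ and $\bar n=\sum_kw_kW^kn_k/V$. Let $\varrho$ be the exit time of $B$ from the unit ball, and $m=\E[\tau\wedge\varrho]$. Before $\varrho$ we have $W^k/V\ge e^{-2}$. As two of the $w_k$ are positive and the $n_k$ are distinct, $|\bar n|^2\le1-c$ there. By It\^o's formula,
\[
1-\E V_\tau\le-\E\ln V_\tau=\tfrac12\E\int_0^\tau|\bar n_t|^2dt\le\tfrac12(\E\tau-cm).
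\]
On the other hand,
\[
1-\E V_\tau=\E[V_{\tau\wedge\varrho}-V_\tau]\le e\,\PP(\varrho<\tau)\le e\,\E|B_{\tau\wedge\varrho}|^2=e\,d\,m.
\]
Eliminating $m$ gives $\NN(w)\le(1+c/(2ed))^{-1}<1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gauss}]
By Brownian scaling we may take $\theta=1$. It suffices to consider stopping times of $B$, and we may pass to subsequences. Put $\vartheta=\sum_k\Theta_k$, which is of order $\varphi(a)$, and assume that $\Theta/\vartheta\to w$. Then $\NN(\Theta)\sim\vartheta\NN(w)$, and $a_k=a+O(1/a)$ whenever $w_k>0$.

To prove (a), we may lower each $a_k$ to $\min(a_k,a+a^{-1/2})$. This increases $\pi_k$ and changes $\Theta_k$ by $o(\vartheta)$. To prove (b), we may discard the indices with $w_k=0$. In both cases we then have $a_k\sim a$ for all $k$.

Introduce the Brownian motion $\beta_t=aB_{t/a^2}$ and the martingales
\[
V_t=\sum_kw_ke^{n_k\cdot\beta_t-t/2},\qquad U_t=\sum_k\E[\pi_k(B_1)\mid\F_{t/a^2}]\quad(t\le a^2).
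\]
Let $\Psi(z)=\int_z^\infty(y-z)\varphi(y)dy$. Then $\Psi(z)\le\varphi(z)/z^2$ for $z>0$, and $\Psi(z)\sim\varphi(z)/z^2$ as $z\to\infty$. For $t<a^2$,
\begin{equation}\label{U}
U_t=\sum_k\sigma_k\sqrt{1-t/a^2}\;\Psi(z_k),\qquad z_k=\frac{a_k-u_k\cdot\beta_t/(\sigma_ka)}{\sqrt{1-t/a^2}}.
\end{equation}
Fix a large $L$, and let $\varrho=L\wedge\inf\{t:|\beta_t|=L\}$. Uniformly for $t\le\varrho$, we have $z_k^2=a_k^2-2n_k\cdot\beta_t+t+o(1)$. Therefore
\begin{equation}\label{UV}
U_t=\frac{2\vartheta}{a^2}\,(V_t+o(1))\qquad\text{for }t\le\varrho,
\end{equation}
with a deterministic bound on the error. We shall also use the fact that $\zeta=\sup\{t:|\beta_t|\ge t/4\}$ is integrable. In the rest of the proof, $C$ does not depend on $L$.

\medskip\noindent\textbf{Proof of (a).}
Let $\tau\in\T_1$ with $\E\tau>0$. Put $\tau^*=a^2\tau$ and $m=\E[\tau^*\wedge\varrho]$. Once $\eps a^2\ge L$, we have $m\le a^2\E[\tau\wedge\eps]$. By Markov's inequality and Wald's identity,
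\[
\PP(\varrho\le\tau^*)\le m/L+dm/L^2\le Cm/L.
\]
For large $a$, all the $\pi_k(B_\tau)$ vanish on $\{\tau^*<\varrho\}$. The processes $\pi_k(B_t)$ are submartingales, so \eqref{UV} gives
\[
\sum_k\E\,\pi_k(B_\tau)\le\E[U_\varrho;\varrho\le\tau^*]\le\frac{2\vartheta}{a^2}\,\E[V_\varrho+1;\ \varrho\le\tau^*].
\]
Let $\Omega_2=\{\varrho\le\tau^*,\ V_\varrho\ge\sqrt L\}$ and $\chi=\E[V_\varrho;\Omega_2]$. The last expectation is at most $\chi+Cm/\sqrt L$.

To bound $\chi$, we construct a competitor in \eqref{defN}. Let $\tau'=\tau^*\wedge\varrho$ outside $\Omega_2$. On $\Omega_2$, let $\tau'$ be the first time after $\varrho$ at which $V=1$. Since $\E V_{\tau^*\wedge\varrho}=1$,
\[
1-\E V_{\tau'}=\E[V_\varrho-1;\Omega_2]\ge(1-L^{-1/2})\chi.
\]
We have $V_{\varrho+t}\le V_\varrho\exp(|\beta_{\varrho+t}-\beta_\varrho|-t/2)$. So on $\Omega_2$ the conditional mean of $\tau'-\varrho$ is at most $4\ln V_\varrho+\E\zeta$, and
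\[
\E\tau'\le m+C\chi L^{-1/2}\ln L.
\]
The definition of $\NN$ gives $2(1-\E V_{\tau'})\le\NN(w)\E\tau'$, and $\NN(w)\le1$. It follows that $2\chi\le(\NN(w)+CL^{-1/2}\ln L)\,m$ for large $L$. Altogether,
\[
\sum_k\E\,\pi_k(B_\tau)\le\vartheta\big(\NN(w)+CL^{-1/2}\ln L\big)\E[\tau\wedge\eps].
\]
Since $\NN(w)>0$, taking $L$ large proves (a).

\medskip\noindent\textbf{Proof of (b).}
Choose a stopping rule $\tau_0$ for $\beta$ with $0<\E\tau_0<\infty$ and
\[
2(1-\E V_{\tau_0})\ge(1-\eps/2)\NN(w)\E\tau_0.
\]
Let $\tau'=\tau_0$ on $\{\tau_0\le\varrho\}$, and $\tau'=\inf\{t\ge L:|\beta_t|\le t/4\}$ otherwise. The law of $\tau'$ does not vary along the sequence. We have
\[
\E\tau'\le\E\tau_0+\E[L+\zeta;\ \tau_0>\varrho],\qquad L\,\PP(\tau_0>\varrho)\le L\,\PP(\tau_0>L)+d\,\E\tau_0/L.
\]
Hence $\limsup_{L\to\infty}\E\tau'\le\E\tau_0$.

Put $\tau=\min(1,\tau'/a^2)$. For fixed $L$, dominated convergence gives $a^2\E\tau\to\E\tau'>0$ and $a^2\E\tau^2\to0$. These are the required moment conditions. By optional stopping,
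\[
\sum_k\E[\pi_k(B_1);\tau=1]=U_0-\E[U_{\tau'};\tau'<a^2].
\]
On $\{\tau_0\le\varrho\}$ we evaluate $U_{\tau'}$ by \eqref{UV}. On $\{\tau_0>\varrho,\ \tau'<a^2\}$ we have $|\beta_{\tau'}|\le\tau'/4$. So in \eqref{U}, $z_k>0$ and
\[
z_k^2\ge a^2\,\frac{(1-\tau/4)^2}{1-\tau}\ge a^2(1+\tau/2)\ge a^2+L/2.
\]
On this event, therefore, $U_{\tau'}\le C\vartheta a^{-2}e^{-L/4}$. We obtain
\[
\sum_k\E[\pi_k(B_1);\tau=1]\ge\frac{2\vartheta}{a^2}\big(1-\E V_{\tau_0}-Ce^{-L/4}-o(1)\big).
\]

It remains to replace the sum by the maximum. They differ only if two of the $\pi_k(B_1)$ are positive, which forces $(u_k/\sigma_k+u_l/\sigma_l)\cdot B_1>2a$ for some $k\ne l$. Since $|n_k+n_l|<2$, the expected difference is $O(e^{-(1+c)a^2/2})=o(\vartheta/a^2)$. As $\E\tau\le\E\tau'/a^2$, taking $L$ large proves (b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} P. Bank and H. F\"ollmer, \emph{American options, multi-armed bandits, and optimal consumption plans: a unifying view}, Paris-Princeton Lectures on Mathematical Finance 2002, Lecture Notes in Math. 1814, Springer, 2003, 1--42.

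\bibitem{BBRS} G. Barles, J. Burdeau, M. Romano and N. Sams{\oe}n, \emph{Critical stock price near expiration}, Math. Finance 5 (1995), 77--95.

\bibitem{Ba} E. Bayraktar, \emph{A proof of the smoothness of the finite time horizon American put option for jump diffusions}, SIAM J. Control Optim. 48 (2009), 551--572.

\bibitem{BeL} M. Beibel and H. R. Lerche, \emph{A new look at optimal stopping problems related to mathematical finance}, Statist. Sinica 7 (1997), 93--108.

\bibitem{BL} A. Bouselmi and D. Lamberton, \emph{The critical price of the American put near maturity in the jump diffusion model}, SIAM J. Financial Math. 7 (2016), 236--272; arXiv:1406.6615.

\bibitem{BD} M. Broadie and J. Detemple, \emph{The valuation of American options on multiple assets}, Math. Finance 7 (1997), 241--286.

\bibitem{CC} X. Chen and J. Chadam, \emph{A mathematical analysis of the optimal exercise boundary for American put options}, SIAM J. Math. Anal. 38 (2007), 1613--1641.

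\bibitem{EKK} J. D. Evans, R. Kuske and J. B. Keller, \emph{American options on assets with dividends near expiry}, Math. Finance 12 (2002), 219--237.

\bibitem{FG} J. E. Figueroa-L\'opez and R. Gong, \emph{Near-maturity asymptotics of critical prices of American put options under exponential L\'evy models}, arXiv:2512.17791.

\bibitem{G} J. C. Gittins, \emph{Bandit processes and dynamic allocation indices}, J. Roy. Statist. Soc. Ser. B 41 (1979), 148--177.

\bibitem{H} A. J. Hoffman, \emph{On approximate solutions of systems of linear inequalities}, J. Research Nat. Bur. Standards 49 (1952), 263--265.

\bibitem{J} L. Jiang, \emph{Analysis of pricing American options on the maximum (minimum) of two risk assets}, Interfaces Free Bound. 4 (2002), 27--46.

\bibitem{L} D. Lamberton, \emph{Critical price for an American option near maturity}, Seminar on Stochastic Analysis, Random Fields and Applications, Progr. Probab. 36, Birkh\"auser, 1995, 353--358.

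\bibitem{LM1} D. Lamberton and M. Mikou, \emph{The critical price for the American put in an exponential L\'evy model}, Finance Stoch. 12 (2008), 561--581.

\bibitem{LM2} D. Lamberton and M. Mikou, \emph{Exercise boundary of the American put near maturity in an exponential L\'evy model}, Finance Stoch. 17 (2013), 355--394.

\bibitem{LV} D. Lamberton and S. Villeneuve, \emph{Critical price near maturity for an American option on a dividend-paying stock}, Ann. Appl. Probab. 13 (2003), 800--815.

\bibitem{LS} P. Laurence and S. Salsa, \emph{Regularity of the free boundary of an American option on several assets}, Comm. Pure Appl. Math. 62 (2009), 969--994.

\bibitem{Le} H. R. Lerche, \emph{The shape of Bayes tests of power one}, Ann. Statist. 14 (1986), 1030--1048.

\bibitem{N} K. Nystr\"om, \emph{On the behaviour near expiry for multi-dimensional American options}, J. Math. Anal. Appl. 339 (2008), 644--654.

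\bibitem{P} H. Pham, \emph{Optimal stopping, free boundary, and American option in a jump-diffusion model}, Appl. Math. Optim. 35 (1997), 145--164.

\bibitem{RS} H. Robbins and D. Siegmund, \emph{The expected sample size of some tests of power one}, Ann. Statist. 2 (1974), 415--436.

\bibitem{Sh} H. Shahgholian, \emph{Free boundary regularity close to initial state for parabolic obstacle problem}, Trans. Amer. Math. Soc. 360 (2008), 2077--2087.

\bibitem{Shepp} L. A. Shepp, \emph{Explicit solutions to some problems of optimal stopping}, Ann. Math. Statist. 40 (1969), 993--1010.

\bibitem{V} S. Villeneuve, \emph{Exercise regions of American options on several assets}, Finance Stoch. 3 (1999), 295--322.

\end{thebibliography}

\end{document}
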